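# An exact law for damage-induced eigenvector localization in hierarchical materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest eigenvectors of the Dirichlet Laplacian of a hierarchical fuse network, whose localization has been proposed, on numerical grounds, as an indicator of incipient failure. We prove that a network with $n=\log_2L$ levels has transverse resistance $\rho\sim(\ln2/12\pi)^2n^4$, and that this factor amplifies the effect of damage on the eigenvectors. For a small crack, straight or rough, we obtain the limiting inverse participation ratio in closed form. It depends only on the vertical position of the crack and on the product of $\rho$ with the conductance loss. A straight crack induces localization at length $L/\log^3L$, whereas no crack of size $o(L)$ does so in a square lattice. We also give a localization criterion for damage of arbitrary shape, and show that localization can diverge while the topological dimension remains two.

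## 1. Introduction

In bone, wood and collagen, load-carrying fibers form bundles, which are in turn assembled into larger and more loosely connected bundles. The hierarchical fuse network (HFN) is a scalar model of this architecture [1]. Its avalanches are scale free at all loads, so their statistics give little warning of failure. Moretti, Renner, Safari and Zaiser [2] therefore proposed two structural indicators. In simulations with $L\le1024$, they found that the peak current is accompanied by a rise of the inverse participation ratio (IPR) of the lowest eigenvectors and by a drop in topological dimension. The rise is much stronger than in a square lattice.

Later work has examined flaw tolerance [3], failure precursors in patterned paper [4], and load redistribution in hierarchical films [5,6]. To our knowledge, no relation between the amount of damage and the IPR of an HFN has been derived.

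Here we derive one for the deterministic network of [2]. It determines how much damage the indicator detects, how it depends on size, and why hierarchy makes it more sensitive.

The mechanism has known relatives. Small irregularities localize the modes of weakly coupled structures [7], and small defects bind states in waveguides [8]. What must be found for the HFN is the strength of the coupling and of the defect. For the coupling we use a functional recursion. Shah and Dhar [9] study recursions of a similar kind for infinitely ramified fractals, and extrapolate their logarithmic exponent numerically. We claim no priority for such recursions, but for the HFN we prove both the exponent and the amplitude. The ground-state transform and localization formula [10], and De Giorgi's slicing argument [11], are standard tools.

## 2. Hierarchical fiber networks

Let $L=2^n$. The nodes are $(x,y)$ with $1\le x\le L$ and $0\le y\le L$. Rows $0$ and $L$ are electrodes, which leaves $N'=L(L-1)$ free nodes. All vertical links are present. For $x<L$, a cross-link joins $(x,y)$ to $(x+1,y)$ when $y$ is a multiple of the largest power of two dividing $x$. The central row is closed periodically. All links have unit conductance. Below, $c$ and $C$ denote positive constants independent of $n$, and $n$ is large.

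A *strip* of level $k$ consists of the columns $i2^k+1,\dots,(i+1)2^k$. Its part between rows $j2^k$ and $(j+1)2^k$ is a *module* of level $k$. A module has links to its horizontal neighbors only at its corners. Its energy is $E_M(f)=\sum_{e\in M}(\nabla_ef)^2$, where cross-links in the top and bottom rows have weight $1/2$, so that energies add. When counting nodes, we assign the top row to the module above.

To compute the transverse resistance, extend a level-$k$ strip to all $y\in\mathbb Z$. Attach terminals of resistance $1/2$ to both sides at the heights $2^km$. Inject the currents $e^{im\theta}$ on the left and $\pm e^{im\theta}$ on the right. Call the resulting symmetric and antisymmetric impedances $S_k(\theta)$ and $A_k(\theta)$. For one column,
$$S_0=\sigma+\tfrac12,\qquad A_0=\tfrac12,\qquad \sigma(\theta)=\frac1{2\sin^2(\theta/2)}.$$

The next strip is obtained by joining two copies and leaving every second outer terminal unused. The joint carries no current in the symmetric case and has zero voltage in the antisymmetric case. Feeding every second terminal averages the wave numbers $\theta/2$ and $\theta/2+\pi$. Hence
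$$S_{k+1}=T\,\frac{S_k+A_k}2,\qquad A_{k+1}=T\,\frac{2S_kA_k}{S_k+A_k},\qquad Tf(\theta)=\frac{f(\theta/2)+f(\theta/2+\pi)}2.\tag{1}$$
The transverse resistance per square is $\rho_k=2A_k(0)$.

**Theorem 1.** *As $k\to\infty$,*
$$\rho_k\sim\Big(\frac{\ln2}{12\pi}\Big)^2k^4,\qquad S_k(\pi)\sim A_k(\pi)\sim\frac{4\rho_k}k.$$

*Proof. Step 1: bounds.* Put $\tau_k=(S_k-A_k)/(S_k+A_k)$ and $p_k=\tau_kA_k$. Then
$$A_{k+1}=T(A_k+p_k),\qquad S_{k+1}-A_{k+1}=\tfrac12T[\tau_k(S_k-A_k)].$$
Since $T\sigma=2\sigma$, induction gives $A_k\ge\frac12$, $S_k\ge\sigma$ and $0\le S_k-A_k\le\sigma$.

The function $\tau_k$ is the ratio of right to left voltage when the right terminals are open. It is thus the characteristic function of the index of the first left terminal reached by a random walk from the right terminal $m=0$. So $\tau_k$, and by induction $A_k$, have symmetric nonnegative Fourier coefficients. In particular $A_k\le\rho_k/2$, and for $|\theta|\le\pi$,
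$$0\le p_k(\theta)\le\min(\rho_k,\pi^2/\theta^2),\qquad \rho_{k+1}-\rho_k=A_k(\pi)+p_k(\pi)\ge\tfrac12.\tag{2}$$

Since $1-\tau_k\le2A_k/\sigma\le\rho_k\theta^2/2$, the hitting distribution has variance at most $\rho_k$. The operator $T$ keeps the even Fourier coefficients and halves their indices. Thus $\nu_k=\sum_mm^2\hat A_k(m)$ satisfies $\nu_{k+1}\le(2\nu_k+\rho_k^2/2)/4$, and
$$\nu_k\le\rho_k^2/4.\tag{3}$$

*Step 2: slow growth.* Let $R_k$ be the mean of $A_k$ over $\theta$. By (2), $0\le R_{k+1}-R_k\le C\sqrt{\rho_k}$. For $|\theta-\pi|\le\pi/2$ we also have $T^ip_k(\theta)\le C\sqrt{\rho_k}$. Indeed, this is a Riemann sum whose points stay at least a quarter of a mesh from the origin, so it is bounded by a constant times the integral of the majorant in (2).

Write
$$A_k=T^mA_{k-m}+\sum_{i=1}^mT^ip_{k-i}.\tag{4}$$
By (3), the first term is within $4^{-m}\rho_k^2$ of $R_{k-m}$. The choice $m=\min(k,\lceil\log_2\rho_k\rceil)$ yields
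$$A_k(\theta)=R_k+O\big(\sqrt{\rho_k}\ln(2\rho_k)\big),\qquad|\theta-\pi|\le\pi/2.\tag{5}$$
Summing the increments (2) over the last $m$ levels gives $\rho_k\ge mR_k-o(\rho_k)$ for every fixed $m$. Therefore $R_k=o(\rho_k)$ and $\rho_{k+1}/\rho_k\to1$.

*Step 3: small wave numbers.* Fix $q>0$. Along a subsequence, for every $j\ge0$, the values of $S_{k-j}/\rho_k$ and $A_{k-j}/\rho_k$ at $\theta=2^{-j}q/\sqrt{\rho_k}$ converge to limits $s_j$ and $a_j$. Step 1 gives $s_j=2\cdot4^j/q^2+O(1)$ and $a_j=\frac12+O(4^{-j})$. By Step 2, the terms of (1) evaluated near $\pi$ vanish in the limit, so
$$s_{j-1}=\frac{s_j+a_j}4,\qquad a_{j-1}=\frac{s_ja_j}{s_j+a_j}.$$

This map conserves $4^{-j}s_ja_j$ and $2^j\operatorname{artanh}\sqrt{a_j/s_j}$. Letting $j\to\infty$ identifies their values as $q^{-2}$ and $q/2$. Thus $s_0=\coth(q/2)/q$ and $a_0=\tanh(q/2)/q$ on every such subsequence. Dominated convergence, justified by (2), and Frullani's integral give
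$$\frac{R_{k+1}-R_k}{\sqrt{\rho_k}}\to\frac1\pi\int_0^\infty\frac{\tanh q-\tanh(q/2)}q\,dq=\frac{\ln2}\pi=:\gamma.\tag{6}$$

*Step 4: integration.* Equation (4) with $m=k$, together with (6), gives $\rho_{k+1}-\rho_k\le CR_k$. The increments of $\rho_k^{3/2}$ are then at most a constant times those of $R_k^2$, so $R_k\ge c\rho_k^{3/4}$. By (5), $\rho_{k+1}-\rho_k\sim A_k(\pi)\sim R_k$.

The Stolz–Cesàro theorem now gives $R_k^2/\rho_k^{3/2}\to4\gamma/3$. Hence $\rho_{k+1}^{1/4}-\rho_k^{1/4}\to\sqrt{\gamma/12}$, and the claims follow. ∎

We write $\rho=\rho_n$. Theorem 1 enters the spectral problem through three estimates.

**Lemma 1.** *Let $M$ be an intact module of level $k\ge1$ and $f$ a function on it.*

1. *The means of $f$ over the two right corners and over the two left corners differ by at most $\sqrt{\rho_kE_M(f)}$.*
2. *Its values at two corners on the same side differ by at most $C\sqrt{\rho_kE_M(f)/k}$.*
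3. *If $o$ is the lower left corner, then in every column $x$,*
$$\big(\operatorname{mean}_y|f(x,y)-f(o)|^4\big)^{1/4}\le C\sqrt{\rho_kE_M(f)}.$$

*Proof.* Fold the infinite strip onto $M$ by reflections. The resistance between the left and right pairs of corners is $\rho_k-1$, with equal currents through the two corners of each pair. The resistance between two corners on one side is $2(S_k(\pi)+A_k(\pi)-1)$. Cauchy–Schwarz gives 1 and 2.

For a node $v$, let $M_j$ be its level-$j$ module and $o_j$ the lower left corner of $M_j$. Then $o_0=v$ and $o_k=o$. Consecutive corners are joined through at most two submodules and one link, so
$$|f(o_{j-1})-f(o_j)|\le C\sqrt{\rho_kE_{M_j}(f)}.$$
Along a column, the mean of $E_{M_j}^2$ is at most $2^{j-k}E_M^2$. Minkowski's inequality gives 3. ∎

We also need a horizontal coordinate of low energy. Let $\zeta$ be the harmonic function on a level-$k$ module that equals $0$ at the left corners and $1$ at the right corners. On every module of strip $i$, put $X_k=2^{k-n}(i+\zeta)$ modulo $1$. By symmetry, the definitions agree on shared rows. The function $X_k$ does not change along links between strips, and
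$$|X_k-x/L|\le2^{k-n},\qquad E_M(X_k)=\frac{4^{k-n}}{\rho_k-1}.\tag{7}$$

Strips and modules of level $\lfloor n/3\rfloor$ will be called *fine*. Their width is $\ell_0\le L^{1/3}$ and their coordinate is $X$. By (7), the energy of a function $\chi(X)$ is at most $C\rho^{-1}\sup|\chi'|^2$ times the fraction of fine modules on which it varies.

## 3. Spectral theory and localization

Let $D$ be the set of broken links and $D_v$ its vertical part, oriented upward. Put
$$E_D(u)=\sum_{e\notin D}(\nabla_eu)^2,\qquad\|u\|^2=L^{-2}\sum_iu_i^2.$$
We write $E_{D,B}$ for the energy within a region $B$. The Dirichlet Laplacian has eigenvalues $\lambda_1\le\lambda_2\le\dots$, and we set $\Lambda_m=L^2\lambda_m$. The IPR of an eigenvector is $I=\sum u_i^4/(\sum u_i^2)^2$, and $I_1$ refers to $\lambda_1$. Localization means $N'I\to\infty$.

The intact ground state is $\varphi=\sin(\pi y/L)$. It has $N'I_1\to3/2$ and rescaled eigenvalue $\Lambda^0=4L^2\sin^2(\pi/2L)$. For $u=\varphi f$, expanding the squares gives
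$$Q_D(u):=E_D(u)-\Lambda^0\|u\|^2=W(f)-\Pi(f),\tag{8}$$
where
$$W(f)=\sum_{ij\notin D}\varphi_i\varphi_j(f_i-f_j)^2,\qquad\Pi(f)=\sum_{e\in D_v}\nabla_e\varphi\,\nabla_e(\varphi f^2).$$

The intact network has conductance $1$. Let $1-\delta$ be the damaged conductance, and let $y/L+w$ be the voltage at unit bias, so that $|w|\le1$. Define the mean opening
$$J(z)=L^{-1}\sum_{e\in D_v}\nabla_ez.$$
For $z$ vanishing on the electrodes, Kirchhoff's law reads $E_D(w,z)=J(z)$. Consequently
$$\delta=|D_v|/L^2+E_D(w),\qquad J(w)=E_D(w),\qquad J(z)^2\le\delta E_D(z).\tag{9}$$

To allow for diffuse damage, call a background $D_0$ *$\alpha$-regular* if every node connected to an electrode can reach, within $\ell_0^2$ steps, either an electrode or at least $\alpha\ell_0^2$ nodes of its own fine module. Nodes that $D_0$ detaches from both electrodes are discarded. The condition holds with $\alpha=1$ if every broken link has a detour of at most $\ell_0/2$ steps. It therefore permits a positive density of broken links.

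**Theorem 2.** *Fix $\alpha>0$. Let $D=D_0\cup D_1$, where $D_0$ is $\alpha$-regular and $D_1$ is any set of links contained in $s$ windows of at most $bL$ adjacent columns each. The following hold with constants depending only on $\alpha$.*

*(a) Let $\Lambda_*=\min(\pi^2,\Lambda_1(D_0))$. Every eigenvector with $\Lambda\le\Lambda_*-C/(\rho b^2)$ satisfies $N'I\ge c/(sb)$.*

*(b) Suppose that $D_0$ is empty and no broken vertical link lies within $\alpha L$ of the central row. If $\rho\delta\ge Cs/b$, then $N'I_1\ge c/(sb)$.*

*Proof.* Both hypotheses force $b\ge c/\rho$. Let $Z$ be the union of the windows, rescaled to the unit circle, and put
$$d=(\operatorname{dist}(X,Z)-L^{-1/4})_+,\qquad\chi=(1-d/b)_+.$$
Then $\chi=1$ within $2\ell_0^2$ columns of $D_1$. Its support contains at most $CsbL^2$ nodes, and $E_\emptyset(\chi)\le Cs/(\rho b)$.

(a) Normalize $\|u\|=1$. The eigenvalue equation gives the localization formula
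$$E_D((1-\chi)u)-\Lambda\|(1-\chi)u\|^2=\sum_{ij\notin D}u_iu_j(\chi_i-\chi_j)^2.\tag{10}$$
Since $(1-\chi)u$ vanishes on $D_1$, the left side is at least $(\Lambda_*-\Lambda)\|(1-\chi)u\|^2$.

On a fine module $M$ where $\chi$ varies, regularity and Cauchy–Schwarz along paths give
$$\max_Mu^2\le\frac2{\alpha\ell_0^2}\sum_{M'}u^2+2\ell_0^2E_{D,M''}(u).$$
Here $M'$ consists of $M$ and the module above it, and $M''$ is the Euclidean $3\ell_0^2$-neighborhood of $M$. Multiply by $E_M(\chi)\le C\ell_0^2/(L^2\rho b^2)$ and sum over $M$. Each link lies in $O(\ell_0^2)$ of the sets $M''$. The right side of (10) is therefore at most
$$\frac C{\rho b^2}\Big(1+\frac{\ell_0^6}{L^2}\Lambda\Big)\le\frac{C'}{\rho b^2}.$$
If the constant in the hypothesis is at least $2C'$, at least half of $\|u\|^2$ lies on the support of $\chi$. Cauchy–Schwarz gives the claim.

(b) By (a), it suffices to prove $\Lambda^0-\Lambda_1\ge c\delta/(sb)$. The uncut columns conduct, so $\delta\le sb$. We may thus assume $\Lambda_1\ge\Lambda^0/2$, which implies $\|w\|^2\le CE_D(w)$.

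Choose a Lipschitz function $\psi$ of $y/L$ that equals $1/(\pi\cos(\pi y/L))$ for $|y/L-\frac12|\ge\alpha/2$. Put $z=\chi\psi w$. Then
$$E_D(z)\le C\big(E_D(w)+E_\emptyset(\chi)\big),\qquad Q_D(\chi\varphi)\le E_\emptyset(\chi)-c|D_v|/L^2.$$
On $D_v$ we have $\psi\nabla\varphi=L^{-1}+O(L^{-2})$. Since $|w|\le1$,
$$Q_D(\chi\varphi,z)=Q_\emptyset(\chi\varphi,z)-J(w)+O(|D_v|/L^2).$$

The function $\chi$ varies only inside intact fine strips. Applying (8) to these strips, followed by Cauchy–Schwarz, gives $Q_\emptyset(\chi\varphi,z)^2\le E_\emptyset(\chi)E_D(z)$. For a small fixed $t>0$, these estimates and (9) yield
$$Q_D(\chi\varphi+tz)\le-c\delta+Cs/(\rho b)\le-c\delta/2.$$
Finally, $\|\chi\varphi+tz\|^2\le Csb$, and the variational principle completes the proof. ∎

For a single window of width $bL$, part (b) applied with a suitably enlarged window gives
$$N'I_1\ge c\min(\rho\delta,\,1/b).\tag{11}$$
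The central row is excluded because $\nabla\varphi$ vanishes there.

## 4. Cracks and participation ratios

For a single crack the response can be determined exactly. A *crack* is a sequence of sets $D=D(n)$ with two properties:

- At most one vertical link is broken in each column.
- All broken links lie within $o(L)$ of $(\xi_0L,\eta_0L)$, where $\xi_0,\eta_0\in(0,1)$ are fixed and are not dyadic rationals.

The crack may be rough or disconnected, and may contain any number of broken cross-links. Constants may now depend on $\xi_0$ and $\eta_0$.

**Theorem 3.** *Let $D$ be a crack with*
$$2\pi^2\cos^2(\pi\eta_0)\,\rho\,\delta\to g\in[0,\infty].$$
*If $g=\infty$, then $N'I_1\to\infty$. If $g<\infty$, then for each fixed $m$, $\rho(\Lambda_m-\Lambda^0)$ converges to the $m$-th eigenvalue of the form*
$$\mathcal Q(F)=\int_0^1F'(\xi)^2d\xi-gF(\xi_0)^2$$
*on the circle of unit length. Moreover,*
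$$\boxed{\,N'I_1\to\frac{3\kappa\,(6\kappa+8\sinh\kappa+\sinh2\kappa)}{8\,(\kappa+\sinh\kappa)^2},\qquad2\kappa\tanh\frac\kappa2=g.\,}\tag{12}$$

The limit (12) behaves as $3/2+g^2/120$ for small $g$ and as $3g/8$ for large $g$. The linear dependence on $\rho\delta$ in (11) is therefore sharp. For the intact network, the theorem gives
$$\frac{\lambda_2-\lambda_1}{\lambda_1}\sim\frac4\rho\sim\Big(\frac{24\pi}{\ln2}\Big)^2n^{-4}.\tag{13}$$

We prepare the proof with two estimates. First, each node is joined to an electrode through its own column. Cauchy–Schwarz along columns shows that, for $u$ vanishing on the electrodes,
$$\text{any }\varepsilon L\text{ rows contribute at most }\varepsilon E_D(u)\text{ to }\|u\|^2.\tag{14}$$

Second, consider a strip of width $\ell$. Let $h$ be a multiple of $\ell$ that exceeds both $\ell\sqrt\rho$ and the vertical extent of the crack. Take intact stacks of $h/\ell$ modules just above and just below the crack. Given $z$, let $m^\pm$ be its means over the lower left corners in these stacks. Let $z^\pm(x)$ be its values at the ends of the broken link in column $x$. In an uncut column, take both values at one node at the height of the crack. Put $[z]=z^+-z^-$. Then
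$$\sum_x(z^\pm(x)-m^\pm)^2\le C\Big(h+\frac{\rho\ell^2}h\Big)\mathcal E\le Ch\mathcal E,\tag{15}$$
where $\mathcal E$ is the damaged energy of $z$ in any segment of the strip containing both stacks. The first term bounds the difference between $z^\pm(x)$ and its column mean over the stack. The second bounds the difference between that mean and $m^\pm$, by Lemma 1(3).

The next lemma shows that a function can be cut off around the crack with almost no change in its opening and almost no increase in energy. Let $M^K$ be the module of level $n-K$ containing the crack.

**Lemma 2.** *Suppose that $\rho\delta$ is bounded, and fix $K$. For large $n$, every function $z$ on $M=M^K$ has a modification $z'$ that vanishes outside $M$ and on its top and bottom rows, with*
$$E_D(z')\le(1+2^{-K})E_{D,M}(z),\qquad\sum_{e\in D}(\nabla_e(z-z'))^2\le E_{D,M}(z).$$

*Proof.* We first show that, uniformly in $z$,
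$$\sum_x[z]^2\le o(L)\,E_{D,M}(z).\tag{16}$$
Use (15) with $\ell\asymp L\rho^{-3/5}$ and $h=o(L)$, in the part of each strip meeting the crack that lies in $M$. It suffices to prove $\ell(m^+-m^-)^2\le C_1h\mathcal E$ for a large constant $C_1$.

Suppose that this fails. Normalize $m^-=0$ and $m^+=1$, and truncate $z$ to $[0,1]$. Truncation increases neither the energy nor the left side of (15). Thus $\mathcal E\le\ell/(C_1h)$ and $\sum_x([z]-1)^2\le\ell/100$.

Multiply $z$ by a cutoff $\chi(X)$ of slope $O(L/\ell)$ that equals $1$ on the middle third of the strip and vanishes near and beyond its sides. Multiply also by a vertical cutoff of slope $O(1/L)$ that equals $1$ near the crack and vanishes on the top and bottom of $M$. The product $\hat z$ satisfies
$$J(\hat z)\ge\frac\ell{3L}-\frac\ell{10L}-O(L^{-1/2}),\qquad E_D(\hat z)\le C\Big(\frac\ell h+\frac\ell L+\frac L{\rho\ell}\Big)\le\frac{CL}{\rho\ell}.$$
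The $O(L^{-1/2})$ term bounds the contribution of the variation of $\chi(X)$ along broken links. By (9), $\delta\ge c\rho(\ell/L)^3\ge c\rho^{-4/5}$. This contradicts the boundedness of $\rho\delta$ and proves (16).

Now normalize $E_{D,M}(z)=1$ and fix $\varepsilon>0$. Every module of level at least two consists of four horizontal quarters, each the mirror image of the next. Since $\eta_0$ is not dyadic, there are infinitely many $j$ for which the crack lies, for large $n$, strictly inside the second or third quarter of $M^j$.

Choose such indices $K\le j_1<\dots<j_{m+1}$ with $m\ge1/\varepsilon$, independently of $n$. Take them so far apart that the band $|y/L-\eta_0|\le2^{-j_{i+1}}$ lies inside the cracked quarter of $M^{j_i}$ and has at most $\varepsilon$ times its height. The $m$ regions obtained by removing this band from $M^{j_i}$ are disjoint. One of them has energy at most $\varepsilon$. We work in the corresponding module, and call the height of its quarters $H$.

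Extend $z$ upward from the quarter below the crack by two reflections, and call the extension $\tilde z$. Its intact energy is at most $\varepsilon$ per quarter. In the quarter above the crack, $z-\tilde z=z(x,y)-z(x,y-2H)$. Split this difference into the increments outside the band, those inside it, and the jump. By (16), its squares sum along each row to at most
$$3\Big(2H\varepsilon+\varepsilon H+\sum_x[z]^2\Big)\le10\varepsilon H.$$

Define $z'=z-\tilde z$ on the cracked quarter. On the quarter above, multiply $z-\tilde z$ by a factor decreasing linearly from $1$ to $0$. Elsewhere set $z'=0$. Then $\sqrt{E_D(z')}\le1+C\sqrt\varepsilon$, and $z-z'=\tilde z$ at the ends of all broken links. Taking $\varepsilon$ small proves the lemma. ∎

*Proof of Theorem 3.* The case $g=\infty$ follows from (11). Assume $g<\infty$. Throughout, $n\to\infty$ first and $K\to\infty$ afterwards.

*Step 1: the crack term.* Put $\omega=\pi\sin(\pi y/L)\cos(\pi y/L)$ and $J_\omega(z)=L^{-1}\sum_{e\in D_v}\omega\,\nabla_ez$, with $\omega$ evaluated at the lower end of $e$. Let $\varphi_0$ and $\omega_0$ be the values at $y=\eta_0L$, so that $\rho\delta\,\omega_0^2/\varphi_0^2\to g/2$. Expanding $\varphi$ along each broken link and using Cauchy–Schwarz along columns gives
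$$\Pi(f)=J_\omega(f^2)+O(E_D(u)/L).\tag{17}$$

For every $z$ on $M=M^K$, we claim that
$$\begin{aligned}|J(z)|&\le\big(\sqrt\delta+C2^{-K}\rho^{-1/2}\big)\sqrt{E_{D,M}(z)},\\|J_\omega(z)-\omega_0J(z)|&\le C2^{-K}\rho^{-1/2}\sqrt{E_{D,M}(z)}.\end{aligned}\tag{18}$$
Replacing $z$ by $z'$ changes $J$ and $J_\omega$ by $O(L^{-1/2})\sqrt{E_{D,M}(z)}$, which is negligible. Within the same error, $J_\omega(z')-\omega_0J(z')=J((\omega-\omega_0)z')$. Cauchy–Schwarz along the columns of $M$ gives $\|z'\|^2\le4^{-K}E_D(z')$, so $E_D((\omega-\omega_0)z')\le C4^{-K}E_D(z')$. Both claims now follow from (9).

*Step 2: upper bounds on eigenvalues.* Let $F$ be smooth, periodic and equal to a constant $F_0$ near $\xi_0$. Such functions are dense in $H^1$. With $k=n-\lfloor\sqrt n\rfloor$ and $w'$ from Lemma 2, take
$$f=F(X_k)+tw',\qquad t=F_0\omega_0/\varphi_0^2.$$
Then $\|\varphi f\|^2\to\frac12\int F^2$. For large $K$ the two summands vary on disjoint sets of links. Since $\rho_k/\rho\to1$, equations (7) and (9) give
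$$\rho W(f)\le\tfrac12\int F'^2+t^2\varphi_0^2\rho\delta+O(2^{-K})+o(1).$$

We have $J(w')=\delta+O(L^{-1/2})$, and Cauchy–Schwarz along columns gives $|J_\omega(w'^2)|\le C2^{-K}\delta$. By (17) and (18),
$$\rho\Pi(f)=2F_0t\omega_0\rho\delta+O(2^{-K})+o(1).$$
Therefore $\limsup\rho Q_D(\varphi f)\le\frac12\mathcal Q(F)+O(2^{-K})$. The construction is linear in $F$, so the min–max principle gives the required upper bound for every eigenvalue.

*Step 3: compactness.* Consider any sequence $u=\varphi f$ for which $\|u\|$, $E_D(u)$ and $\rho W(f)$ are bounded. By Lemma 1, $f(\xi L,L/2)$ is bounded for each dyadic $\xi$. Along a subsequence, all these values converge, to limits $F(\xi)$.

For dyadic $\eta\in(0,1)$, the values at $(\xi L,\eta L)$ and $(\xi L+1,\eta L)$ also converge to $F(\xi)$. Indeed, for large fixed $K$ the two strips of level $n-K$ adjacent to $\xi L$ avoid the crack. The nodes in question are joined to $(\xi L,L/2)$ by finitely many module sides and at most one central cross-link. Each step changes $f$ by $o(1)$, by Lemma 1(2).

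Let $B$ consist of $M^K$ and the modules directly above and below it. Apply Lemma 1(1) to every other module of that level that does not touch an electrode. This gives
$$\liminf\rho W_{\text{outside }B}(f)\ge\big(\tfrac12-C2^{-K}\big)\,2^K\sum_i\big(F((i+1)2^{-K})-F(i2^{-K})\big)^2.\tag{19}$$
Thus $F$ extends to a periodic $H^1$ function, and the right side tends to $\frac12\int F'^2$ as $K\to\infty$.

Consider the rows at distance at least $\varepsilon L$ from the heights $0$, $\eta_0L$ and $L$. On these rows, Lemma 1(3) bounds the mean fourth power of the difference between $f$ and its module corner values by
$$C4^{-K}\sum_M(\rho E_M(f))^2\le C_\varepsilon4^{-K}.$$
Hence $u-\varphi F(x/L)\to0$ there in the normalized $L^4$ norm. By (14), also $\|u-\varphi F(x/L)\|\to0$.

*Step 4: lower bound on the form.* For the same sequence, let $\beta$ be the largest absolute mean of $f$ along a cut column, taken in the upper or the lower module of $B$. (If no column is cut, $\Pi=0$ and we take $\beta=0$.) Subdivide these modules into modules of level $n-K'$. By Lemma 1(3), each column mean is within $C2^{(K-K')/2}$ of a mean of corner values. Step 3, followed by $K'\to\infty$, gives $\limsup\beta\le|F(\xi_0)|$.

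Write $f^2=\Theta(f)+(|f|-\beta)_+^2$, where $\Theta$ is $2\beta$-Lipschitz. At an end of a broken vertical link, $(|f|-\beta)_+$ is at most the distance of $f$ from the column mean on the same side. Therefore
$$|J_\omega((|f|-\beta)_+^2)|\le C2^{-K}E_{D,B}(f).$$
Apply (18) to $\Theta(f)$. With $Y=\rho E_{D,B}(f)$, which is bounded, we obtain
$$\rho|\Pi(f)|\le2\beta|\omega_0|\sqrt{\rho\delta\,Y}+O(2^{-K})+o(1).\tag{20}$$
The first term is at most $\varphi_0^2Y+\beta^2\rho\delta\,\omega_0^2/\varphi_0^2$, while $\rho W_B(f)\ge\varphi_0^2Y-O(2^{-K})$. Together with (19), this proves
$$\liminf\rho Q_D(u)\ge\tfrac12\mathcal Q(F).\tag{21}$$

*Step 5: eigenvectors.* Let $u$ be a normalized $m$-th eigenvector. Step 2 gives $\rho Q_D(u)\le C$. Suppose that $\rho W(f)\to\infty$ along a subsequence, and divide $u$ by $\sqrt{\rho W(f)}$. Step 3 then gives $F=0$, and (20) gives $\rho\Pi\to0$. So $\rho Q_D\to1$ for the rescaled vectors, whereas its upper limit is at most $0$. Hence $\rho W(f)$ is bounded.

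Steps 3 and 4 thus apply to the first $m$ eigenvectors and their linear combinations. Their limits are orthogonal and nonzero. Equation (21) and the min–max principle give the lower bounds on the eigenvalues.

In particular, the first eigenvector converges to $\varphi F$, where $F$ is the ground state of $\mathcal Q$. Up to a factor,
$$F(\xi_0+\xi)=\cosh\kappa(\xi-\tfrac12),\qquad0\le\xi\le1,$$
with eigenvalue $-\kappa^2$. The jump condition on $F'$ at $\xi_0$ reads $2\kappa\tanh(\kappa/2)=g$.

It remains to control $u^4$ on the rows omitted in Step 3. Test the eigenvalue equation with $u^3$ and use $(u_i-u_j)(u_i^3-u_j^3)\ge\frac34(u_i^2-u_j^2)^2$. This gives $E_D(u^2)\le\frac43\Lambda_1\|u^2\|^2$. By (14), the omitted rows carry at most a fraction $C\varepsilon$ of $\sum u^4$. Therefore
$$N'I_1\to\frac32\,\frac{\int F^4}{(\int F^2)^2},$$
and integration gives (12). ∎

The threshold can also be expressed as a crack length.

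**Corollary.** *Let the crack consist of $a$ adjacent vertical links in one row. For $\sqrt L\le a\le cL/n^2$,*
$$\delta\asymp n^2(a/L)^2,\qquad N'I_1\ge c\,n^6(a/L)^2.$$
*Moreover, $N'I_1\to3/2$ if $a\ll L/n^3$, and $N'I_1\to\infty$ if $L/n^3\ll a\ll L$. In the square lattice, $N'I_1\to3/2$ for every crack as defined above.*

*Proof.* Cover the crack by at most two strips of width $\ell\in[2a,4a)$, and use (15) with $h\asymp a\sqrt\rho$. At least half the columns in each strip have $[z]=0$, so $\ell(m^+-m^-)^2\le Ch\mathcal E$. Hence $\sum[z]^2\le ChE_D(z)$ and $J(z)^2\le CahL^{-2}E_D(z)$. Taking $z=w$ gives the upper bound on $\delta$.

For the lower bound, let $z$ vanish below the crack. Above it, let $z$ be the product of a tent function of $X$ supported on the cut columns and a factor falling linearly from $1$ to $0$ over the height $h$. Then
$$J(z)\ge ca/L,\qquad E_D(z)\le C\Big(\frac ah+\frac h{a\rho}\Big)\le C\rho^{-1/2},$$
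and (9) applies. The remaining claims for the HFN follow from (11), Theorem 3 and the monotonicity of $\delta$ under link removal.

In the square lattice, normalized ground states have energy at most $\pi^2$. By Rellich's theorem, their interpolants converge along subsequences in $L^4$ away from the crack point. The estimates above involving (14) exclude any loss of $L^2$ or $L^4$ norm. A point is removable for $H^1$ in two dimensions, so the limit is the ground state of the intact cylinder. ∎

## 5. Hausdorff dimension

The second indicator of [2] is the exponent $d_t$ in $\bar n_r\sim r^{d_t}$, where $\bar n_r$ is the mean number of nodes within $r$ steps of a node. For any damage contained in $L/8$ adjacent columns,
$$r^2/64\le\bar n_r\le4r^2,\qquad2\le r\le L/4.\tag{22}$$

The upper bound holds in the full square lattice. For the lower bound, choose $k$ with $2^{k+1}\le r<2^{k+2}$. The level-$k$ strips that meet the damage cover at most $3/8$ of the columns. More than a quarter of all nodes therefore lie in intact level-$k$ modules that do not touch an electrode. The top and bottom rows of such a module are complete, so its diameter is at most $2^{k+1}$. Each of its nodes thus has at least $4^k>r^2/16$ nodes within $r$ steps.

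Hence $d_t=2$ for every crack of Section 4, including those for which $N'I_1$ diverges. For spatially concentrated damage, localization is strictly the more sensitive of the two indicators.

## 6. Discussion and conclusions

The hierarchical gaps leave the axial conductance unchanged but raise the transverse resistance by a factor of order $\log^4L$. The lowest eigenvalues then crowd together, as in (13), and a conductance loss of order $\log^{-4}L$ is enough to reshape the ground state. This provides a mechanism for the contrast between hierarchical and square lattices observed in [2], and replaces the qualitative indicator by the parameter-free law (12). The law can also be read acoustically, since $1-\Lambda_1/\Lambda^0\sim\kappa^2/(\pi^2\rho)$ for $0<g<\infty$.

Some restriction on the shape of the damage is necessary for such a law. Breaking all cross-links of one column, together with its lowest vertical link, costs only $\delta=1/L$. Yet the ground state then lives on that column, and $N'I_1$ is of order $L$.

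Our results concern given damage configurations. They do not prove that the random fuse dynamics first produces a localizing configuration at the peak current, for which the evidence remains numerical. Diffuse background damage is covered by Theorem 2(a), but not by the exact law. Finally, the limits are taken in $n=\log_2L$ and may be approached slowly, so a comparison at finite size should take $\rho_n$ from the exact recursion (1).
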